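# Dynamical density correlations in the Lieb-Liniger model to all orders in $1/c$

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine every order of the $1/c$ expansion of the dynamical density-density correlator of the Lieb-Liniger model in a general macro state. Granet and Essler obtained this expansion through order $c^{-2}$. We show that each coefficient has a finite thermodynamic limit that depends only on the root density. For smooth root densities we express the result as a particle-hole series with closed-form amplitudes and a derived regularization of all kinematic poles. The amplitudes involve a shift function that solves a nonlinear integral equation. We evaluate the correlator explicitly through order $c^{-4}$, where three particle-hole pairs first contribute. We also show that every order is uniform in space and time and reproduces generalized hydrodynamics.

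## 1 Introduction

The spectrum of the Lieb-Liniger gas [1] is known exactly, but its dynamical correlations require a sum of form factors over all eigenstates. This sum can be done for impenetrable bosons [2]. At finite coupling $c$ it has been evaluated numerically [3] and, in the ground state, asymptotically [4].

For states of finite entropy, De Nardis and Panfil proposed an expansion in thermodynamic particle-hole excitations and obtained the order $c^{-1}$ [5]. The higher terms of their expansion have non-integrable poles, for which a Hadamard prescription has been used [6].

Granet and Essler [7] started instead from the finite-volume sum, expanded it in $1/c$, and took the thermodynamic limit through order $c^{-2}$. Their one-pair and two-pair sums diverge separately and depend on the microscopic choice of eigenstate. They found by direct calculation that both effects cancel, and left the higher orders open.

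Later work has treated the low-density limit [8] and the gas of hard rods [9]. The hard-rod scattering phase, continued to rod length $-2/c$, differs from the Lieb-Liniger phase at order $c^{-3}$. To our knowledge $c^{-2}$ remains the highest known order in a general state, and it is the benchmark used in recent hydrodynamic work [10].

Our results are as follows.

1. Every order has a finite thermodynamic limit that is independent of the representative state, Eq. (21).
2. All orders are given by the particle-hole series (30)–(33), whose $m$-pair term is $O(c^{2-2m})$.
3. The correlator through order $c^{-4}$ is given by (34)–(39). The structure factor through order $c^{-3}$ reduces to (41) and (42).
4. At every order the $m$-pair term, restricted to bounded frequencies, is $O((|x|+|t|)^{-m})$.

As in [7], we expand at finite volume and then take the thermodynamic limit of each coefficient. We do not prove that the series converges, or that the expansion commutes with the thermodynamic limit.

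The method builds on several earlier ideas. The summation of squared Cauchy determinants goes back to [11]. The reduction of an interacting sum to a free one by a Lagrange series was developed for the ground state in [12]. It was extended to static thermal correlators in [13], where a nonlinear equation similar to ours appears. Ref. [9] decouples the hard-rod Bethe equations by fixing the momentum transfer, and we do the same for all conserved charges.

The asymptotics of the Fredholm determinant that we encounter were studied in [14], whose static limit contains the prefactor of our identity (23). That identity is a time-dependent analogue of the Borodin-Okounkov formula [15].

Sections 2 and 3 fix the setting. Section 4 reorganizes the spectral sum, and Section 5 derives the main result. Section 6 gives the explicit orders and Section 7 treats limiting cases. Technical proofs are in the appendices.

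## 2 Lieb-Liniger model

### 2.1 Definition

We consider $N$ bosons on a ring of length $L$, with $c>0$ and
$$H=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j).$$
The correlator of the density $\sigma(x)$ in a normalized eigenstate $|\boldsymbol\lambda\rangle$ is
$$C_L(x,t)=\sum_{\boldsymbol\mu}|\langle\boldsymbol\lambda|\sigma(0)|\boldsymbol\mu\rangle|^2e^{ix(P_{\boldsymbol\mu}-P_{\boldsymbol\lambda})-it(E_{\boldsymbol\mu}-E_{\boldsymbol\lambda})}.\tag{1}$$
We take $\operatorname{Im}t<0$, so that large rapidities have Gaussian suppression. Real times are recovered as distributional boundary values.

### 2.2 The Bethe ansatz solution

#### 2.2.1 The spectrum

Set
$$\theta(u)=2\arctan\frac uc,\qquad K(u)=\frac{2c}{u^2+c^2},\qquad \ell(u)=\log\Big(1+\frac{u^2}{c^2}\Big).$$
An eigenstate has momentum $\sum_j\lambda_j$ and energy $\sum_j\lambda_j^2$, where
$$Lz(\lambda_j)=2\pi I_j,\qquad z(u)=u+\frac1L\sum_l\theta(u-\lambda_l).\tag{2}$$
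The $I_j$ are distinct integers for odd $N$, and distinct half-odd integers for even $N$.

#### 2.2.2 The density form factors

Multiply the wave function of an intermediate state by $e^{2i\beta\sum_jx_j/L}$. Its roots shift by $2\beta/L$ and then obey
$$L\mu_j+\sum_l\theta(\mu_j-\mu_l)=2\pi J_j+2\beta.\tag{3}$$
Define $\gamma_j$ and $K_\beta$ by
$$R(w)=\prod_j\frac{w-\mu_j}{w-\lambda_j}=1-\sum_j\frac{\gamma_j}{w-\lambda_j},\qquad K_\beta(u)=\frac{2c\cos\beta-2u\sin\beta}{u^2+c^2},$$
and let
$$s(u)=i\big[e^{-i\beta}R(u-ic)-e^{i\beta}R(u+ic)\big]=2\sin\beta+\sum_jK_\beta(u-\lambda_j)\gamma_j.\tag{4}$$

Slavnov's formula and the Gaudin-Korepin norm [16] give the normalized squared overlap of the boosted state with $|\boldsymbol\lambda\rangle$. With the Cauchy determinant extracted as in [12], it reads
$$\Omega_\beta=\frac{\det^2\big[\frac1{\lambda_i-\mu_j}\big]\,\det^2\big[s(\lambda_i)\delta_{ij}-K_\beta(\lambda_i-\lambda_j)\gamma_j\big]}{\det G_{\boldsymbol\lambda}\,\det G_{\boldsymbol\mu}}\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2+c^2}{(\mu_i-\mu_j)^2+c^2}.\tag{5}$$
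Here $(G_{\boldsymbol\lambda})_{ij}=\delta_{ij}[L+\sum_lK(\lambda_i-\lambda_l)]-K(\lambda_i-\lambda_j)$.

We denote the transferred charges by $y_r=\sum_j(\mu_j^r-\lambda_j^r)$, and the coefficient of $\beta^2$ by $[\beta^2]$. Then
$$|\langle\boldsymbol\lambda|\sigma(0)|\boldsymbol\mu\rangle|^2_{\beta=0}=[\beta^2]\,\tfrac14y_1^2\,\Omega_\beta.\tag{6}$$
To see this, expand the boost as $1+\frac{2i\beta}L\int_0^Lx\sigma(x)dx+O(\beta^2)$. For momentum transfer $q\ne0$ this gives
$$\Omega_\beta=4\beta^2q^{-2}|\langle\boldsymbol\lambda|\sigma(0)|\boldsymbol\mu\rangle|^2+O(\beta^3).$$
For $q=0$ we have $y_1=2\beta N/L$, and both sides of (6) equal $(N/L)^2\delta_{\boldsymbol\lambda\boldsymbol\mu}$. In both cases $y_1^2\Omega_\beta=O(\beta^2)$.

## 3 Thermodynamic description of eigenstates

We consider any sequence of eigenstates for which $I_j/L$ stays bounded and
$$\frac1L\sum_jf(I_j/L)\to\int f(\iota)\chi(\iota)\,d\iota\tag{7}$$
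for all continuous $f$. Boundedness corresponds to the cutoff on the averaging state imposed in [7]. Nothing is assumed about the local arrangement of the $I_j$.

The filling function, root density and hole density are
$$\vartheta=\chi\Big(\frac z{2\pi}\Big),\qquad \rho=\frac{\vartheta z'}{2\pi},\qquad \rho_h=\frac{(1-\vartheta)z'}{2\pi}.$$
The dressed momentum $z$ and dressed energy $\varepsilon$ satisfy
$$z'=\Big(1-\frac{K\vartheta}{2\pi}\Big)^{-1}1,\qquad \varepsilon'=\Big(1-\frac{K\vartheta}{2\pi}\Big)^{-1}2u,\tag{8}$$
where $K\vartheta$ has kernel $K(u-v)\vartheta(v)$. We also write
$$D=\int\rho,\qquad D_r=\int u^r\rho(u)\,du,\qquad \zeta=1+\frac{2D}c,\qquad \tilde f(u)=\mathrm{P}\!\!\int\frac{f(v)}{u-v}dv.$$

The expansion is defined at fixed Bethe numbers, hence at fixed $\chi$. The relations between $\chi$, $\vartheta$ and $\rho$ are invertible order by order, so the results can equally be read at fixed $\rho$.

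## 4 $1/c$ expansion of the Lieb-Liniger model

At each order in $1/c$, the roots of an intermediate state interact only through finitely many charges $y_r$. We therefore treat these charges as independent variables. All identities below are identities of formal series in $1/c$.

### 4.1 The Bethe equations

For $f(u)=\sum_rf_ru^r$ write $\langle f\rangle=\sum_{r\ge1}f_ry_r$. Define the shift function
$$F(u)=\beta-\tfrac12\langle\theta(u-\cdot)\rangle=\beta+\frac{y_1}c-\frac{y_3-3uy_2+3u^2y_1}{3c^3}+\dots\tag{9}$$
Equation (3) becomes
$$Lz(\mu_j)-2F(\mu_j)=2\pi J_j.\tag{10}$$
For given $y$ these equations are decoupled. Let $\mu_j(y)$ be their solutions, and set $Y_r(y)=\sum_j[\mu_j(y)^r-\lambda_j^r]$. The Bethe state corresponds to the unique fixed point $y=Y(y)$.

Differentiating (10) and (9) gives
$$\frac{\partial\mu_j}{\partial y_r}=\frac{2\,\partial_{y_r}F(\mu_j)}{(Lz'-2F')(\mu_j)},\qquad \sum_r2\,\partial_{y_r}F(u)\,rv^{r-1}=K(u-v).\tag{11}$$
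With $\det(1-AB)=\det(1-BA)$ we find, at the fixed point,
$$\det\Big(1-\frac{\partial Y}{\partial y}\Big)=\frac{\det G_{\boldsymbol\mu}}{\prod_j(Lz'-2F')(\mu_j)}.\tag{12}$$

### 4.2 The form factors

The moments of $\gamma=\sum_j\gamma_j\delta_{\lambda_j}$ are polynomials in $y$, because
$$1-\int\frac{d\gamma(v)}{w-v}=R(w)=\exp\Big(-\sum_r\frac{y_r}{rw^r}\Big).\tag{13}$$
Separating modulus and phase in (4) gives
$$s(u)=2M(u)\sin F(u),\qquad M(u)=e^{\frac12\langle\ell(u-\cdot)\rangle}.$$
These formulas define $\gamma$ and $s$ for arbitrary $y$, and (4) remains valid.

Introduce the operator
$$(Tf)(u)=\int K_\beta(u-v)f(v)\frac{d\gamma(v)}{s(v)}.$$
The second determinant in (5) equals $\det(1-T)\prod_js(\lambda_j)$. Using (12), we obtain
$$\Omega_\beta=\frac{w_J(y)\,W(y)}{\mathcal N_L\det(1-\partial Y/\partial y)}\bigg|_{y=Y(y)},\tag{14}$$
where
$$\begin{aligned}w_J&={\det}^2\Big[\frac1{\lambda_i-\mu_j(y)}\Big]\prod_j\frac{4\sin^2F(\lambda_j)}{Lz'(\lambda_j)\,(Lz'-2F')(\mu_j(y))},\\ W&=e^{-\frac12\langle\langle\ell(u-v)\rangle\rangle}\,{\det}^2(1-T),\qquad \mathcal N_L=\det\Big[\delta_{ij}-\frac{K(\lambda_i-\lambda_j)}{Lz'(\lambda_j)}\Big].\end{aligned}\tag{15}$$
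The double bracket acts on both variables.

The factor $W$ depends only on $y$, $\beta$ and $c$. Since $K_\beta=O(c^{-1})$ and $s=2\sin\beta+O(c^{-1})$, each of its coefficients is a polynomial in $y$ with a pole of finite order at $\beta=0$.

The factor $w_J$ is a power series in $\beta$ and $1/c$ with coefficients polynomial in $y$. The only small denominators occur when $J_j=I_j$. In that case (10) shows that $\mu_j-\lambda_j$ is $F(\lambda_j)$ times an invertible series, so the sine cancels the pole.

### 4.3 The Lehmann representation

Let $f$ and $Y_r$ have polynomial coefficients in $y$, with $Y_r$ independent of $y$ at order $c^0$. The Lagrange-Good formula [17] states that
$$\sum_{\mathbf a}[y^{\mathbf a}]\,f(y)Y(y)^{\mathbf a}=\frac{f(y)}{\det(1-\partial Y/\partial y)}\bigg|_{y=Y(y)},\tag{16}$$
where $\mathbf a$ runs over multi-indices. At any finite order only finitely many variables occur. The formula is then the residue theorem for $f/\prod_r(y_r-Y_r)$ on a large torus.

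Let $g(u)=\sum_{r\ge1}g_ru^r$, and define
$$\mathcal L[X]=\sum_{\mathbf a}[y^{\mathbf a}]\,\partial_g^{\mathbf a}X(y,g)\Big|_{g(u)=ixu-itu^2}.$$
By (16),
$$\mathcal L\big[fe^{\sum_rg_rY_r}\big]=\frac{f(y)\,e^{ixy_1-ity_2}}{\det(1-\partial Y/\partial y)}\bigg|_{y=Y(y)}.\tag{17}$$
Combining (1), (6), (14) and (17) gives
$$C_L=[\beta^2]\frac{\mathcal L[y_1^2WZ_L]}{4\mathcal N_L},\qquad Z_L=\sum_{J_1<\dots<J_N}w_J\,e^{\sum_j[g(\mu_j(y))-g(\lambda_j)]}.\tag{18}$$
Each order of $C_L$ involves finitely many coefficients and $g$-derivatives of $Z_L$. Their number does not depend on $L$.

## 5 The thermodynamic limit of correlation functions

### 5.1 The sum over intermediate states

The roots in $Z_L$ are independent, so the Cauchy-Binet formula applies:
$$Z_L=\det\Big[\frac{4\sin F(\lambda_i)\sin F(\lambda_j)}{Lz'(\lambda_i)\,e^{g(\lambda_i)}}\,\frac{\Sigma(\lambda_i)-\Sigma(\lambda_j)}{\lambda_i-\lambda_j}\Big],\qquad \Sigma(u)=\sum_\mu\frac{e^{g(\mu)}}{(Lz'-2F')(\mu)\,(\mu-u)}.$$
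The last sum runs over all solutions of (10). Diagonal entries are understood as derivatives.

These solutions are equally spaced in the variable $z(\mu)-2F(\mu)/L$. At each order the summand is a simple pole times a polynomial and a Gaussian in that variable. Poisson summation therefore gives
$$\Sigma(u)=\mathrm P\!\!\int\frac{dp}{2\pi}\frac{e^{g(p)}}{p-u}+\frac{e^{g(u)}}2\cot\Big(F(u)-\frac{Lz(u)}2+\pi I_1\Big)+O(L^{-\infty}).\tag{19}$$
The remainder is smooth, and its derivatives obey the same bound for bounded $u$.

At $u=\lambda_j$ the cotangent equals $\cot F(\lambda_j)$. On the diagonal, differentiating $Lz(u)$ contributes exactly $1$ to the matrix entry. Up to $O(L^{-\infty})$ we thus have $Z_L=\det[\delta_{ij}+V(\lambda_i,\lambda_j)/Lz'(\lambda_i)]$, with
$$\begin{aligned}V(u,v)&=4e^{-g(u)}\sin F(u)\sin F(v)\frac{\Sigma_0(u)-\Sigma_0(v)}{u-v},\\ \Sigma_0(u)&=\mathrm P\!\!\int\frac{dp}{2\pi}\frac{e^{g(p)}}{p-u}+\frac{e^{g(u)}}2\cot F(u).\end{aligned}\tag{20}$$

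The kernel $V$ is smooth and is $O(F)$. Hence the coefficient of $\beta^ac^{-b}$ in $Z_L$ involves only minors of size $r\le a+b$. These contribute $L^{-r}$ times $r$-fold sums of smooth functions of the $I_j/L$, which converge by (7). The same argument applies to $\mathcal N_L$. Therefore, at every order,
$$C(x,t)\equiv\lim_{L\to\infty}C_L=[\beta^2]\frac{\mathcal L[y_1^2WZ]}{4\det(1-K\vartheta/2\pi)},\qquad Z=\det\Big(1+\frac{\vartheta V}{2\pi}\Big).\tag{21}$$

This shows that all divergences, and all dependence on the representative state, cancel at every order. No smoothness of $\chi$ has been used, so (21) includes the ground state. Each coefficient is also continuous under weak convergence of $\chi$ with bounded support. Discontinuous fillings can thus be obtained as limits of smooth ones, and from now on we take $\chi$ smooth.

### 5.2 Particle-hole form of the determinant

Define
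$$n(u)=\frac1{2\pi i}\log\big[1+\vartheta(u)(e^{2iF(u)}-1)\big].\tag{22}$$
Appendix A proves that
$$Z=e^{\int n\,[g'+(i-\cot F)F']}\sum_{m\ge0}\int d\nu_m\,e^{\Phi}\prod_{j=1}^m4\sin^2F(h_j)\,e^{g(p_j)-g(h_j)},\tag{23}$$
where
$$d\nu_m=\frac1{m!^2}\,{\det}^2\Big[\frac1{p_i-h_j+i0}\Big]\prod_{j=1}^m\vartheta(h_j)\big(1-\vartheta(p_j)\big)\frac{dp_j\,dh_j}{(2\pi)^2},\tag{24}$$
$$\Phi=2\sum_j\big[\tilde n(h_j)-\tilde n(p_j)\big]-\frac12\iint\Big(\frac{n(u)-n(v)}{u-v}\Big)^2du\,dv.\tag{25}$$
The squared determinant is the boundary value of a rational function from $\operatorname{Im}p_j>0$. It is therefore a well-defined distribution, including where several poles meet.

### 5.3 Restoring the interaction

The $m$-th term of (23) has the form required in (17), with
$$Y_r=\sum_j(p_j^r-h_j^r)+\int ru^{r-1}n(u)\,du.$$
The operation $\mathcal L$ evaluates it at the fixed point
$$\langle f\rangle=\sum_j[f(p_j)-f(h_j)]+\int nf'.\tag{26}$$
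By the second identity in (11), the Jacobian is $\det(1-K\vartheta_F/2\pi)$, where
$$\vartheta_F=\pi\frac{\partial n}{\partial F}=\frac{\vartheta e^{2iF}}{1+\vartheta(e^{2iF}-1)}.$$

It remains to evaluate $W$. At the fixed point,
$$R(w)=\alpha(w)\prod_j\frac{w-p_j}{w-h_j},\qquad \alpha(w)=\exp\int\frac{n(v)\,dv}{v-w}.$$
The boundary values of $\alpha$ are $\alpha_\pm=e^{-\tilde n\pm i\pi n}$.

By (13), $\int f\,d\gamma=-\oint fR\,dw/2\pi i$ on a large circle, for polynomial $f$. We move the poles $h_j$ just below the real axis and collapse the contour. For distinct $h_j$ this gives $d\gamma=\sum_j\gamma_j\delta_{h_j}+\gamma(u)du$, where now
$$\gamma_j=\alpha_-(h_j)\frac{\prod_l(p_l-h_j)}{\prod_{l\ne j}(h_l-h_j)},\qquad \frac{\gamma(u)}{s(u)}=\frac{\vartheta(u)e^{iF(u)}\alpha_-(u)}{2\pi M(u)}\prod_j\frac{u-p_j}{u-h_j+i0}.\tag{27}$$

For $m=0$ one has $y_1=2\beta D+O(\beta^2)$, and $T=K\vartheta/2\pi$ at $\beta=0$. The determinants cancel, and this term contributes $D^2$.

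For $m\ge1$, define
$$(\hat Tf)(u)=\int\big[K_\beta(u-v)-K_\beta(h_1-v)\big]f(v)\frac{d\gamma(v)}{s(v)},\qquad \mathcal T_m=\det(1-\hat T)\prod_{j=2}^ms(h_j).\tag{28}$$
The operator $T-\hat T$ has rank one, and (4) says that $(1-T)s=2\sin\beta$. The rank-one determinant formula then gives
$$\det(1-T)\prod_{j=1}^ms(h_j)=2\sin\beta\;\mathcal T_m.\tag{29}$$
It follows that the coefficients of $\mathcal T_m$ are polynomials, symmetric in the $p_j$ and in the $h_j$.

In the Fredholm series of $\hat T$, the atom $h_1$ never occurs and each other atom occurs at most once. All factors $1/s(h_j)$ therefore cancel in $\mathcal T_m$, which is regular at $\beta=0$. Since (29) supplies an overall factor $\sin^2\beta$, we extract $[\beta^2]$ by setting $\beta=0$ everywhere else. The remaining factor $e^{-\frac12\langle\langle\ell\rangle\rangle}/\prod_jM(h_j)^2$ follows from (26).

### 5.4 Density-density correlations to all orders

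Collecting these factors gives our main result:
$$\boxed{\;C(x,t)=D^2+\sum_{m\ge1}\int d\nu_m\;\mathcal A_m(\mathbf p,\mathbf h)\,e^{ixP-itE}\;}\tag{30}$$
For given particles and holes, $F$ is the unique series solution of
$$2F(u)=\sum_j\big[\theta(u-h_j)-\theta(u-p_j)\big]+\int\frac{dv}{2\pi i}K(u-v)\log\big[1+\vartheta(v)(e^{2iF(v)}-1)\big].\tag{31}$$
With $n$ given by (22), the momentum and energy are
$$P=\sum_j(p_j-h_j)+\int n,\qquad E=\sum_j(p_j^2-h_j^2)+2\int un(u)\,du.$$
The amplitude is
$$\mathcal A_m=\frac{P^2\,\mathcal T_m^2\,e^{\Phi+\Psi}}{\det(1-\frac{K\vartheta}{2\pi})\det(1-\frac{K\vartheta_F}{2\pi})}\prod_{i<j}\frac{(h_i-h_j)^2+c^2}{(p_i-p_j)^2+c^2}.\tag{32}$$
Here $\Phi$ is (25), $\mathcal T_m$ is (28) at $\beta=0$, and
$$\Psi=\int n(u)\Big[(i-\cot F)F'-\sum_j\ell'(u-p_j)\Big]du+\frac12\iint n(u)n(v)\ell''(u-v)\,du\,dv.\tag{33}$$

Every coefficient of $\mathcal A_m$ is smooth and polynomially bounded. Moreover $s=2P/c+O(c^{-3})$ and $K(u-v)-K(h_1-v)=O(c^{-3})$, so
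$$\mathcal T_m=(2P/c)^{m-1}+O(c^{-m-1}).$$
Order $c^{-r}$ thus requires only $m\le\lfloor r/2\rfloor+1$, the same counting as at finite volume in [7].

Linearizing (31) in $F$ gives the usual back-flow equation. The nonlinear terms vanish where $\vartheta$ is $0$ or $1$, so they are an effect of finite entropy. Because of the $i0$ prescription, $P$, $E$ and $\mathcal A_m$ are complex.

### 5.5 Dynamical structure factor

The connected structure factor $S(q,\omega)=\iint dx\,dt\,e^{i\omega t-iqx}(C-D^2)$ is
$$S=\sum_{m\ge1}S^{(m)},\qquad S^{(m)}=(2\pi)^2\int d\nu_m\,\mathcal A_m\,\delta(q-P)\,\delta(\omega-E).$$
Functions of complex arguments, including the delta functions, are defined by their expansion in $1/c$. The sum is real at each order, because it is the limit of a real spectral sum.

## 6 Explicit results at orders $c^{-3}$ and $c^{-4}$

### 6.1 Momentum and energy

Set $k=\sum_j(p_j-h_j)$ and
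$$\kappa_2=\vartheta(1-\vartheta),\qquad \kappa_3=\kappa_2(1-2\vartheta),\qquad \kappa_4=\kappa_2(1-6\kappa_2).$$
Expanding (22) gives $n=\vartheta F/\pi+n_*$, with
$$\pi n_*=i\kappa_2F^2-\tfrac23\kappa_3F^3-\tfrac i3\kappa_4F^4+O(c^{-5}).\tag{34}$$
Absorbing the linear part of (31) into the dressing (8), we find
$$P=P_0+\int z'n_*,\qquad E=E_0+\int\varepsilon'n_*,\tag{35}$$
where $P_0=\sum_j[z(p_j)-z(h_j)]$ and $E_0=\sum_j[\varepsilon(p_j)-\varepsilon(h_j)]$. Up to $O(c^{-5})$,
$$z'(u)=\zeta-\frac2{c^3}\int(u-v)^2\rho(v)\,dv,$$
$$\varepsilon'(u)=2u+\frac{4D_1}c-\frac4{\zeta c^3}\int(u-v)^2\Big(v+\frac{2D_1}c\Big)\rho(v)\,dv.$$
Inserting (26) and (35) into (9) gives, to the same accuracy,
$$\begin{aligned}F(u)={}&\frac{P_0}c+\frac1{c^3}\Big[\frac{i\zeta P_0^2}\pi\int\kappa_2-\frac13\sum_j\big((p_j-u)^3-(h_j-u)^3\big)\Big]\\&-\frac1{c^4}\Big[\frac{2k^3}{3\pi}\int\kappa_3+2k\int(u-v)^2\rho(v)\,dv\Big].\end{aligned}\tag{36}$$
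This determines $n$, $P$, $E$ and $\Phi$ through order $c^{-4}$, with no equation left to solve.

### 6.2 The amplitudes through order $c^{-4}$

For a weight $f$,
$$\det\Big(1-\frac{Kf}{2\pi}\Big)=1-\frac1{\pi c}\int f+\frac1{\pi^2c^4}\iint(u-v)^2f(u)f(v)\,du\,dv+O(c^{-5}).$$
For $f=\vartheta=2\pi\rho/z'$ this equals $1/\zeta+O(c^{-5})$. For $f=\vartheta_F$ it equals $\Delta/\zeta+O(c^{-5})$, with
$$\Delta=1-\frac\zeta{\pi c}\int\big(2i\kappa_2F-2\kappa_3F^2-\tfrac{4i}3\kappa_4F^3\big).\tag{37}$$

For $m=1$ only $\operatorname{tr}\hat T$ contributes to $\log\mathcal T_1$ at this order. Equations (27) and (33) give, up to $O(c^{-5})$,
$$2\log\mathcal T_1=-\frac2{\pi c^3}\int(u-h)(u-p)\Big[\vartheta+\frac kc\big(i\kappa_2-2\vartheta\tilde\rho\big)\Big]du,$$
$$\Psi=-\frac1{\pi c^3}\int\Big(\vartheta-\frac{ik}c\vartheta^2\Big)(E-2uP)\,du-\frac2{c^2}\int(u-p)n\,du+\frac{4D^2k^2}{c^4}.$$
In these expressions it suffices to use
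$$P=\zeta k,\qquad E=k\Big(p+h+\frac{4D_1}c\Big),\qquad \pi n=\frac{\vartheta\zeta k}c+\frac{i\kappa_2k^2}{c^2}.$$
Symmetrization gives $\int\rho\tilde\rho\,(u-h)(u-p)\,du=DD_1-\frac12D^2(p+h)$.

For $m=2$, Eq. (4) and $\int d\gamma=P$ give $\mathcal T_2=K(h_1-h_2)P+O(c^{-4})$. For $m=3$ the leading value of $\mathcal T_3$ suffices. In both cases $\Psi=O(c^{-3})$ can be dropped.

The result is
$$\mathcal A_m=\frac{\zeta^2P^2}\Delta\Big(\frac{2P}c\Big)^{2m-2}e^\Phi\,(1+r_m)+O(c^{-5}),\qquad m=1,2,3,\tag{38}$$
with
$$\begin{aligned}r_1={}&\frac2{\zeta c^3}\int\rho(u)\big[k^2-2(u-h)(u-p)\big]du+\frac{8D^2k^2}{c^4}\\&+\frac{ik}{\pi c^4}\int\big[k\vartheta^2(p+h-2u)-2\kappa_2(u-p)(u+p-2h)\big]du,\\ r_2={}&-\frac{(p_1-p_2)^2+(h_1-h_2)^2}{c^2},\qquad r_3=0.\end{aligned}\tag{39}$$
In the last integral $\vartheta$ and $\kappa_2$ are evaluated at $u$. Terms with $m\ge4$ are $O(c^{-6})$, so these formulas give both $C$ and $S$ through order $c^{-4}$.

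### 6.3 The structure factor through order $c^{-3}$

Let $n_q$ be (22) with $F=q/c$, and let $\Phi_q$ be (25) with $n=n_q$. Put $n_q^*=n_q-\vartheta q/\pi c$ and
$$\hat q=q-\int z'n_q^*,\qquad \hat\omega=\omega-\int\varepsilon'n_q^*.\tag{40}$$
At this order $n_*$ depends on the excitation only through $P$, and $d\hat q/dq=\Delta$. Hence
$$\Delta^{-1}\delta(q-P)\,\delta(\omega-E)=\delta(\hat q-P_0)\,\delta(\hat\omega-E_0).$$
For one pair we also need
$$n-n_q=-\frac{2\rho(u)}{3c^3}\big[(p-u)^3-(h-u)^3\big]+O(c^{-4}).$$

For $q\neq0$ we obtain $S=S^{(1)}+S^{(2)}+O(c^{-4})$. The first term is
$$\begin{aligned}S^{(1)}={}&\frac{\zeta^2q|q|\,\vartheta(h)(1-\vartheta(p))\,e^{\Phi_q}}{(p-h)^2\,[z'(h)\varepsilon'(p)-z'(p)\varepsilon'(h)]}\\&\times\Big\{1-\frac2{c^3}\Big[Dq^2+2\int\rho(u)(u-h)(u-p)\,du+\frac23q^3\big(\tilde\rho(h)-\tilde\rho(p)\big)\Big]\Big\},\end{aligned}\tag{41}$$
where $z(p)-z(h)=\hat q$ and $\varepsilon(p)-\varepsilon(h)=\hat\omega$. The second is
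$$\begin{aligned}S^{(2)}={}&\frac{4\pi^2q^4}{\zeta^3c^2}\int\prod_{j=1}^2\rho(h_j)\rho_h(p_j)\,dp_j\,dh_j\;\frac{(p_1-p_2)^2(h_1-h_2)^2}{\prod_{i,j}(p_i-h_j+i0)^2}\\&\times\Big[1+\frac{4q}c\sum_j\big(\tilde\rho(h_j)-\tilde\rho(p_j)\big)\Big]\,\delta\Big(\frac q\zeta-k\Big)\,\delta\Big(\omega-\frac{4D_1q}{c\zeta}-\sum_j(p_j^2-h_j^2)\Big).\end{aligned}\tag{42}$$

## 7 Analysis of the result in limiting cases

### 7.1 Order $c^{-2}$

Appendix C shows that (30) reduces to the result of [7] at order $c^{-2}$. In particular it reproduces their dressing of one-pair by two-pair excitations. Here that term comes from the meeting of two poles in (24).

### 7.2 Uniformity and generalized hydrodynamics

Insert in (30) a smooth, compactly supported frequency filter $\varphi(E)$ that equals $1$ near zero. This removes the short-time singularities. Appendix B shows that, at every order in $1/c$ and for real $x,t$,
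$$\int d\nu_m\,\mathcal A_mP^aE^b\varphi(E)\,e^{ixP-itE}=O(\Lambda^{-m-a-b}),\qquad \Lambda=|x|+|t|\to\infty.\tag{43}$$
Thus no secular terms arise at any order. Taking $a$ or $b$ large also shows that every coefficient of $S(q,\omega)$ is smooth away from $(0,0)$.

By the same estimates, the term of order $1/\Lambda$ comes from $m=1$ at lowest order in $k=p-h$. With $u=(p+h)/2$ we have $P\simeq kz'(u)$ and $E\simeq k\varepsilon'(u)$.

At $k=0$ one has $\Phi=\Psi=0$. The rank-one formula and (8) give $\mathcal T_1=z'(u)\det(1-K\vartheta/2\pi)$, so $\mathcal A_1\simeq k^2z'(u)^4$. Integrating over $k$, the filtered connected correlator becomes
$$\int du\,\rho(u)\big(1-\vartheta(u)\big)z'(u)^2\,\delta\Big(x-\frac{\varepsilon'(u)}{z'(u)}t\Big)+O(\Lambda^{-2}).$$
This is the prediction of generalized hydrodynamics [18], recovered at every order in $1/c$.

### 7.3 Second order in the density

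Two further checks are possible at second order in $\rho$, for $q\ne0$. We write $\xi=h-u$ and $\eta=p-u$, where $u$ is a spectator rapidity.

*Reality at all orders.* At zero density the one-pair quantities are
$$\mathcal A_1=k^2,\qquad \sin^2F(u)=\frac{c^2k^2}{(c^2+\xi^2)(c^2+\eta^2)}.$$
Consider the relative variation of $\mathcal A_1e^{ixP-itE}$ with $\vartheta(u)du/2\pi$. Its contribution to $\operatorname{Im}S$ comes from
$$2i\sin^2F(u)\Big[g'(u)+\frac4k+\frac2\xi-\frac2\eta+\frac{2\eta}{\eta^2+c^2}\Big].$$
The two-pair amplitude at zero density is
$$\mathcal A_2=\frac{4c^2(p_1+p_2-h_1-h_2)^4}{[(p_1-p_2)^2+c^2]\,[(h_1-h_2)^2+c^2]}.$$
Each of the four double poles in (24) has imaginary part $\pi\delta'(p_i-h_j)$. Integrating these against the rest of the integrand gives exactly the negative of the one-pair expression. The imaginary parts cancel, as they must.

*The f-sum rule at order $c^{-3}$.* The sum rule is $\int\omega[S(q,\omega)+S(-q,\omega)]d\omega=4\pi Dq^2$. At order $\rho^2c^{-3}$ only $m=1$ contributes. Per unit $\rho(u)du/c^3$, the spectator shifts $P$ by $A$, shifts $E$ by $2uA$, and changes the relative weight by $B$, where
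$$A=-2k(\xi\eta+k^2),\qquad B=2\xi^2-8\xi\eta-10k^2-\frac{4k^4}{\xi\eta}.$$
The correction to the first moment is proportional to the integral, against $\rho(h)\rho(u)$ at $k=q$, of
$$(k^2+2hk)B+2uA-\partial_k\big[(k^2+2hk)A\big]=-\frac{4k^5}\xi-4(h+u)k\Big(\xi\eta+k^2+\frac{k^4}{\xi\eta}\Big).$$
The first term is odd under $h\leftrightarrow u$. The second integrates to an odd function of $q$. The sum rule therefore holds.

### 7.4 High frequency tail

As $\omega\to\infty$ in (42), we have $p_1\simeq-p_2\simeq\pm\sqrt{\omega/2}$. The rational factor behaves as $32(h_1-h_2)^2/\omega^3$, and the terms $\tilde\rho(h_j)$ integrate to zero. Through order $c^{-3}$,
$$S(q,\omega)\simeq\frac{32\sqrt2\,q^4\,(DD_2-D_1^2)}{\zeta c^2\,\omega^{7/2}}=\frac{8\sqrt2\,q^4}{\omega^{7/2}}\,\langle{:}\sigma^2{:}\rangle.$$
The last step uses the Hellmann-Feynman relation $\langle{:}\sigma^2{:}\rangle=\partial_cD_2$. At fixed Bethe numbers, $DD_2-D_1^2\propto\zeta^{-2}(1+O(c^{-3}))$.

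The ratio of the tail to the contact is thus independent of the state, as the operator product expansion requires [19]. This checks the two-pair term at order $c^{-3}$.

## 8 Conclusions

We have extended the expansion of Granet and Essler from order $c^{-2}$ to all orders. Fixing the transferred charges turns the spectral sum into a determinant with a smooth kernel, which explains the cancellations they observed. Factorizing this determinant gives a thermodynamic particle-hole series in which every term is finite.

Two questions remain. The first is whether (30) converges at finite $c$, where the branch of the logarithm in (31) needs care. The second is how to extend the construction to models with string solutions.

## A Proof of Equation (23)

It suffices to prove (23) for a small smooth function $F$ and then expand in $F$. We take $g_r$ imaginary for $r\ge3$, so that $e^g$ is a Schwartz function.

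Let $\Pi_+$ be the Hardy projection with kernel $\frac i{2\pi}(u-v+i0)^{-1}$. Its transpose is $\Pi_-=1-\Pi_+$. Set
$$\tau=-2i\sin F,\qquad \Theta=e^{2\pi in}=\alpha_+/\alpha_-,$$
so that $\tau\vartheta e^{iF}=1-\Theta$.

### A.1 Factorization

Let $\mathcal H$ have kernel $\mathrm P\frac1{\pi(u-v)}$. Then $e^{iF}+\Pi_+\tau=\cos F+\mathcal H\sin F$. By the Poincaré-Bertrand formula, $-\mathcal He^g\mathcal H-e^g$ has as its kernel the divided difference of $\pi^{-2}\,\mathrm P\!\int e^{g(p)}dp/(p-u)$. Comparison with (20) gives
$$1+\frac{\vartheta V}{2\pi}=1-\vartheta+\vartheta e^{-g}(e^{iF}+\tau\Pi_-)\,e^g\,(e^{iF}+\Pi_+\tau).$$
Multiplying out, this equals
$$A_1\Theta^{-1}A_2+\vartheta\tau e^{-g}\,\Pi_-\frac{e^g(1-\vartheta)}\Theta\Pi_+\tau,$$
where $A_1=\Theta+\vartheta\tau e^{-g}\Pi_-e^{g+iF}$ and $A_2=\Theta+\vartheta e^{iF}\Pi_+\tau$.

Multiplication by $\alpha_\pm$ or its inverse preserves the range of $\Pi_\pm$. Hence
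$$\Pi_+\tau A_2^{-1}=\alpha_+\Pi_+\alpha_+^{-1}\tau,\qquad A_1^{-1}\vartheta\tau e^{-g}\Pi_-=\vartheta\tau e^{-g}\alpha_+^{-1}\Pi_-\alpha_+,$$
as one verifies by multiplying by $A_2$ and $A_1$ respectively.

The operator $\Pi_-f\Pi_+$ is trace class for Schwartz $f$. Cyclicity of the determinant, together with $\Pi_-\alpha_+\Pi_-=\Pi_-\alpha_+$, then gives
$$Z=\det(A_1\Theta^{-1}A_2)\,\det(1+\Pi_-a\Pi_+b),$$
$$a=(1-\vartheta)e^{g-2\tilde n},\qquad b=\tau^2\vartheta e^{-g+2\tilde n}.$$
The kernel of $\Pi_-a\Pi_+$ is
$$-\frac1{4\pi^2}\int\frac{a(p)\,dp}{(p-h+i0)(p-h'+i0)}.$$
The Fredholm series and the continuous Cauchy-Binet formula turn the second determinant into the sum in (23), without the double integral in $\Phi$.

### A.2 The prefactor

The range of $A_1\Theta^{-1}A_2-1$ consists of functions supported in $\operatorname{supp}\vartheta$. Its determinant therefore depends on $F$ and $g$ only through an interval containing this support.

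Assume that $F\ne0$ on that interval. The general case follows by analyticity. Choose $\phi\in C_c^\infty$ with $e^\phi=e^{g+iF}/\tau$ there, and put $X_\pm=\Theta^{\pm1}\Pi_++\Pi_-$. Conjugation by $\tau$ gives
$$\det(A_1\Theta^{-1}A_2)=\det(e^{-\phi}X_+e^\phi X_+^{-1})\,\det(X_+X_-).$$

The Helton-Howe-Pincus formula [20] states that $\det(e^Ae^Be^{-A}e^{-B})=e^{\operatorname{tr}[A,B]}$ for bounded $A,B$ with trace-class commutator. Now $X_+$ differs from $e^{2\pi in\Pi_+}$ by a trace-class operator, which does not change the determinant of the commutator. The first factor is therefore
$$e^{\operatorname{tr}[-\phi,\,2\pi in\Pi_+]}=e^{\int n\phi'}=e^{\int n[g'+(i-\cot F)F']}.$$

The operators $X_\pm$ are block triangular. The second factor is thus the determinant of $\Pi_+\Theta\Pi_+\Theta^{-1}\Pi_+$ on the range of $\Pi_+$. By Widom's formula [21] this equals $\exp\operatorname{tr}(\Pi_+\log\Theta\,\Pi_-\log\Theta)$. The exponent is
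$$-\frac12\operatorname{tr}[\Pi_+,\log\Theta]^2=-\frac12\iint\Big(\frac{n(u)-n(v)}{u-v}\Big)^2du\,dv.$$
This proves (23).

## B Proof of Equation (43)

Write $d[f]=\sum_j[f(p_j)-f(h_j)]$. Let $\mathfrak I$ be the ideal of smooth functions generated by the $d[f]$.

**Vanishing of the amplitude.** The coefficients of $P$ and $E$ are polynomials in the $d[u^r]$ with no constant term. They therefore lie in $\mathfrak I$.

By symmetry, each coefficient of $\mathcal T_m$ is a polynomial in $d[u],\dots,d[u^m]$ and the power sums of the $h_j$. Scale the first set of variables by $\epsilon$, at fixed distinct $h_j$. Then $s(h_j)$ and $\gamma_j$ are $O(\epsilon)$, while $\gamma(u)/s(u)=O(1)$.

Every term of (28) contains either $s(h_j)$ or $\gamma_j$ for each $j\ge2$. Hence $\mathcal T_m=O(\epsilon^{m-1})$, which means $\mathcal T_m\in\mathfrak I^{m-1}$ and $\mathcal A_m\in\mathfrak I^{2m}$.

Expand the left side of (43) in $1/c$, and expand both Cauchy determinants. Each order is a finite sum of terms
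$$x^{a'}t^{b'}\int\mathcal C\,A\,e^{i\Lambda d[G]}\,d\mathbf p\,d\mathbf h,\qquad G(u)=\frac{xu-tu^2}\Lambda.$$
Here $\mathcal C$ is a product of $2m$ factors $(p_i-h_j+i0)^{-1}$. The amplitude $A$ is smooth, has compact support, and lies in $\mathfrak I^{2m+a+b+a'+b'}$. Equation (43) now follows from two estimates.

**The integral is $O(\Lambda^m)$ for any smooth compactly supported $A$.** Fourier decomposition reduces $A$ to products of functions of one variable. The integral then factorizes into at most $m$ traces of the form $\operatorname{tr}(\Pi_-f_1\Pi_+f_2\Pi_-\cdots)$, where each $f_i$ contains $e^{\pm i\Lambda G}$.

The squared Hilbert-Schmidt norm of $\Pi_\mp f\Pi_\pm$ is at most a constant times $\|f\|_2\|f'\|_2=O(\Lambda)$. We use this for two factors in each trace and bound the others in operator norm. Each trace is then $O(\Lambda)$.

**Each power of $\mathfrak I$ gains a factor $1/\Lambda$.** On an interval containing the support, write $f=\text{const}+vG'$. Take the constant to be $f(x/2t)$ if $x/2t$ lies in a fixed neighbourhood of the interval, and zero otherwise. Then $v$ is smooth, uniformly in $x$ and $t$, and
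$$d[f]\,e^{i\Lambda d[G]}=\frac1{i\Lambda}\mathcal D\,e^{i\Lambda d[G]},\qquad \mathcal D=\sum_j\big[v(p_j)\partial_{p_j}+v(h_j)\partial_{h_j}\big].$$
The operator $\mathcal D$ preserves $\mathfrak I$. It multiplies $(p-h+i0)^{-1}$ by the smooth function $-[v(p)-v(h)]/(p-h)$. Integration by parts therefore gives an integral of the same form, with one less power of $\mathfrak I$ and a prefactor $1/\Lambda$.

## C Comparison at order $c^{-2}$

Set $f=\rho\rho_h$, $k=p-h$ and $g(u)=i(\zeta x-4D_1t/c)u-itu^2$. The expressions below are to be integrated against $c^{-2}\rho(h)\rho_h(p)e^{g(p)-g(h)}$.

The term $m=1$ gives the first three terms of the function $\chi^{(1)}$ of [7], and in addition
$$-2k^2\iint\Big(\frac{\rho(u)-\rho(v)}{u-v}\Big)^2du\,dv+4\pi i\Big[4k\int f+k^2\int fg'+2k^2\big(\tilde f(h)-\tilde f(p)\big)\Big].\tag{44}$$
The partial fraction decomposition in Section 5.2.1 of [7] turns the term $m=2$ into
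$$4\iint dp'\,dh'\,\rho(h')\rho_h(p')e^{g(p')-g(h')}\Big[\frac{k^2}{k'^2}+\frac1{k'}\Big(\mathrm P\frac{2k^2}{h-h'}+2k+p-h'-\frac{k^2}{p-h'+i0}\Big)\Big],$$
where $k'=p'-h'+i0$. We now separate principal values from delta functions.

- The principal-value terms and the first term of (44) together give the function $\chi^{(2)}$ of [7].
- The product of two delta functions gives $4\pi^2k^2f(p)$. This is the remaining term of $\chi^{(1)}$.
- The terms with only $\delta(p'-h')$ or its derivative give
$$-4\pi i\Big[k^2\int fg'+2k^2\tilde f(h)-k^2\tilde f(p)+\int f(u)(2k+p-u)\,du\Big].$$
- The term with only $\delta(p-h')$ gives, after renaming $p'$ as $p$,
$$4\pi i\Big[k^2\tilde f(p)+\int f(u)(p-u-2k)\,du\Big].$$

The last two contributions cancel the second term of (44). What remains is the result of [7].
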